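\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\VW}{\mathrm{VW}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\hG}{\widehat{\Gamma}}

\begin{document}

\title{Virtual Artin groups are virtually subgroups of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a finite Coxeter graph $\Gamma$ one attaches the virtual Artin group
$\VA[\Gamma]$ and its flat quotient $\VW[\Gamma]$. In type $A$ these are the
groups of virtual braids and of flat virtual braids.

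For every $\Gamma$ we embed $\VA[\Gamma]$ in a finite extension of a finitely
generated Artin group, and $\VW[\Gamma]$ in a finite extension of a finitely
generated Coxeter group.

It follows that all the groups $\VW[\Gamma]$ are linear over $\ZZ$. It also
follows that the linearity, residual finiteness and word problems for the
class of virtual Artin groups are equivalent to the same problems for the
class of Artin groups.
\end{abstract}

\section{Introduction}

This paper compares virtual Artin groups with ordinary ones.

By a Coxeter graph $\Gamma$ we mean a simplicial graph with vertex set $S$,
each of whose edges $\{s,t\}$ carries an integer label $m_{st}\ge 2$. Write
$\Pi(a,b;m)=\cdots ab$ for the alternating word of length $m$ ending in $b$.
The Artin group $A[\Gamma]$ has generators $s\in S$, and one relation
$\Pi(s,t;m_{st})=\Pi(t,s;m_{st})$ for each edge. Adding the relations $s^2=1$
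gives the Coxeter group $W[\Gamma]$.

Let $\Gamma$ be finite. The \emph{virtual Artin group} $\VA[\Gamma]$ of
Bellingeri, Paris and Thiel \cite{BPT} has generators $\sigma_s,\tau_s$ for
$s\in S$. Its relations are $\tau_s^2=1$ and, for adjacent $s,t$ with
$m=m_{st}$,
\begin{gather}
\Pi(\sigma_s,\sigma_t;m)=\Pi(\sigma_t,\sigma_s;m),\label{v1}\\
\Pi(\tau_s,\tau_t;m)=\Pi(\tau_t,\tau_s;m),\label{v2}\\
\Pi(\tau_s,\tau_t;m-1)\,\sigma_s=\sigma_r\,\Pi(\tau_s,\tau_t;m-1).\label{v3}
\end{gather}
Here $r=s$ for even $m$, and $r=t$ for odd $m$. The \emph{flat virtual Artin
group}, or \emph{virtual Coxeter group}, $\VW[\Gamma]$ is the quotient of
$\VA[\Gamma]$ by the relations
$$
\sigma_s^2=1 .
$$
When $W[\Gamma]$ is a symmetric group, we recover the virtual braid group and
the flat virtual braid group.

The word ``virtual'' in these names comes from knot theory. As Gavazzi and
Martin stress in \cite{GM}, it does not assert that a subgroup of finite index
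is an Artin group. What is known is a decomposition
$\VA[\Gamma]=A[\hG]\rtimes W[\Gamma]$, where the vertices of $\hG$ are the
roots of $W[\Gamma]$. It is proved in \cite{BPT}; see \cite{GP} for the earlier
case of virtual braids. If $W[\Gamma]$ is finite, the factor $A[\hG]$ is a
finitely generated Artin group of finite index. In all other cases it is
infinitely generated and has infinite index, and properties such as linearity
and residual finiteness do not pass through extensions of this kind in
general.

Here is what we prove.

1. For every finite $\Gamma$, a subgroup of finite index in $\VA[\Gamma]$
embeds in a finitely generated Artin group $A[\Lambda]$. A subgroup of finite
index in $\VW[\Gamma]$ embeds in the Coxeter group $W[\Lambda]$. Each label of
$\Lambda$ is either $2$ or a label of $\Gamma$.

2. We solve the linearity problem for virtual Coxeter groups. Every
$\VW[\Gamma]$ is linear over $\ZZ$, and hence residually finite.

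3. A property inherited by subgroups and by finite extensions holds for all
virtual Artin groups if and only if it holds for all finitely generated Artin
groups.

4. If $\Gamma$ has no label $3$, the word problem in $\VA[\Gamma]$ can be
solved in quadratic time. Solutions of the word problem were given for
spherical and affine type in \cite{BPT}; see also \cite{GGP}.

\begin{remark}
We do not decide whether the groups $\VA[\Gamma]$ themselves are linear or
residually finite. Since $\VA[\Gamma]$ contains $A[\Gamma]$, a positive answer
would include the corresponding statement for Artin groups. Result 3 says that
this is the only obstacle.
\end{remark}

The closest earlier work is the theorem of Haglund and Wise \cite{HW} that
Coxeter groups are virtually special. We borrow two of their ideas. One is to
label walls by their orbits under a suitable subgroup of finite index. The
other is to read galleries as words in a right-angled group. In particular,
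Lemma \ref{reduced} is a version of their argument. What has to be added is a
finite quotient that recognizes the edges of $\hG$, and a target group in
which the whole of $A[\hG]$ is carried along with $W[\Gamma]$.

\section{Coxeter graphs, roots and virtual Artin groups}

\subsection{Full subgraphs}

We treat the two cases together. Throughout, the symbols $G[\,\cdot\,]$ and
$\VG[\,\cdot\,]$ stand either for $A[\,\cdot\,]$ and $\VA[\,\cdot\,]$, or for
$W[\,\cdot\,]$ and $\VW[\,\cdot\,]$. The groups $G[\,\cdot\,]$ are also defined
for infinite graphs. Distinct vertices always give distinct elements, as one
sees from the reflection representation.

\begin{theorem}[\cite{Bo} for $W$, \cite{vdL} for $A$]\label{lek}
If $\Upsilon'$ is a full subgraph of a Coxeter graph $\Upsilon$, the natural
map $G[\Upsilon']\to G[\Upsilon]$ is injective.
\end{theorem}

The case of an infinite graph follows from that of a finite one. Indeed, a
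word which is trivial in $G[\Upsilon]$ is already trivial in the group of some
finite full subgraph.

\subsection{Roots and galleries}

From now on $\Gamma$ is finite, and $W=W[\Gamma]$. Let $V$ be the real vector
space with basis $\alpha_s$, $s\in S$. Define a symmetric bilinear form on $V$
by $\langle\alpha_s,\alpha_s\rangle=2$, by
$\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{st})$ for adjacent $s,t$, and by
$\langle\alpha_s,\alpha_t\rangle=-2$ for the remaining pairs. The group $W$
acts faithfully on $V$ by $s(v)=v-\langle v,\alpha_s\rangle\alpha_s$,
preserving the form. Let $\Phi=\{w\alpha_s\}$ be the set of roots, $\Phi^+$ the
set of positive roots, and $r_\beta\in W$ the reflection in $\beta\in\Phi$.

The \emph{half-space} of a root $\beta$ is
$$
h_\beta=\{w\in W:\ w^{-1}\beta\in\Phi^+\}.
$$
Its complement is $h_{-\beta}$. If $\beta=u\alpha_s$, then $u\in h_\beta$ and
$us\notin h_\beta$. For every root $\rho\ne\pm\beta$, the set $h_\rho$ contains
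both or neither of $u,us$. In particular, different roots have different
half-spaces.

A \emph{gallery} is a sequence $w_0,\dots,w_L$ in $W$ with $w_i=w_{i-1}s_i$,
$s_i\in S$. Its \emph{roots} are $\beta_i=w_{i-1}\alpha_{s_i}$. It is
\emph{minimal} if $s_1\cdots s_L$ is a reduced word. In that case
$\beta_i\ne\pm\beta_j$ for $i\ne j$, so that $w_j\in h_{\beta_i}$ exactly when
$j<i$.

For an edge $\{s,t\}$, let $\Phi_{st}$ be the root system of the dihedral
subgroup $\langle s,t\rangle$. It consists of $2m_{st}$ vectors of equal
length, evenly spaced in a Euclidean plane.

We distinguish three kinds of pairs of roots. A pair $(\beta,\gamma)$ is
\begin{itemize}
\item \emph{crossing} if $|\langle\beta,\gamma\rangle|<2$;
\item \emph{simple of label $m$} if $(\beta,\gamma)=(w\alpha_s,w\alpha_t)$ for
some $w\in W$ and some edge $\{s,t\}$ of label $m$;
\item \emph{tight} if $h_\beta\subsetneq h_\gamma$ and no root $\rho$
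satisfies $h_\beta\subsetneq h_\rho\subsetneq h_\gamma$.
\end{itemize}
A simple pair is crossing, and its label is determined by
$\langle\beta,\gamma\rangle$. In a crossing or tight pair we have
$\gamma\ne\pm\beta$.

\begin{theorem}\label{walls}
(i) If $(\beta,\gamma)$ is crossing, there are $w\in W$ and an edge $\{s,t\}$
with $w\beta,w\gamma\in\Phi_{st}$. So crossing pairs form finitely many
$W$-orbits.

(ii) Let $\gamma\ne\pm\beta$. The pair $(\beta,\gamma)$ fails to be crossing
if and only if $h_{\varepsilon\beta}\subset h_{\varepsilon'\gamma}$ for some
signs $\varepsilon,\varepsilon'$.

(iii) Tight pairs form finitely many $W$-orbits.
\end{theorem}

Parts (i) and (ii) are standard; see \cite{BH,Bo}. Part (iii) is a form of the
strong parallel wall theorem of Caprace \cite{Ca}. That theorem provides a
constant such that any two disjoint walls of the Davis complex at a greater
distance are separated by a third wall. The two walls of a tight pair are thus
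at bounded distance, which leaves finitely many orbits.

Any inclusion $h_\beta\subsetneq h_\gamma$ can be refined to a finite chain of
half-spaces whose consecutive roots form tight pairs. Indeed, a fixed gallery
from $h_\beta$ to the complement of $h_\gamma$ leaves every intermediate
half-space, so there are only finitely many of these.

\subsection{The semidirect product decomposition}

Let $\hG$ be the Coxeter graph with vertex set $\Phi$ whose edges are the
simple pairs, with their labels. Denote the generators of $G[\hG]$ by
$\delta_\beta$. The group $W$ acts on $G[\hG]$ by
$w(\delta_\beta)=\delta_{w\beta}$.

\begin{theorem}[{\cite[Theorem 2.3]{BPT}}]\label{bpt}
The assignment $\sigma_s\mapsto\delta_{\alpha_s}$, $\tau_s\mapsto s$ defines an
isomorphism $\VG[\Gamma]\cong G[\hG]\rtimes W$.
\end{theorem}

The theorem is stated in \cite{BPT} for $\VA[\Gamma]$. The flat case follows,
because the normal closure of the elements $\sigma_s^2$ is the kernel of
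$A[\hG]\to W[\hG]$.

The roots $\alpha_s$ span a full subgraph of $\hG$ isomorphic to $\Gamma$.
Hence $A[\Gamma]$ is a subgroup of $\VA[\Gamma]$.

\section{The embedding theorem}

We can now give the precise form of our principal result.

\begin{theorem}\label{main}
For every finite Coxeter graph $\Gamma$ there are a finite Coxeter graph
$\Lambda$ and a finite quotient $Q$ of $W[\Gamma]$, acting on $\Lambda$ by
label preserving automorphisms, with the following properties.

(i) Each label of $\Lambda$ is $2$ or a label of $\Gamma$.

(ii) The group $\VA[\Gamma]$ embeds in $A[\Lambda]\rtimes Q$.

(iii) The group $\VW[\Gamma]$ embeds in $W[\Lambda]\rtimes Q$.
\end{theorem}

Both embeddings are given by formula \eqref{phi} below. Section \ref{proof}
contains the proof, and Section \ref{appl} the consequences.

\section{Proof of Theorem \ref{main}}\label{proof}

We first choose $Q$, and define $\Lambda$ and a homomorphism
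$\varphi:\VG[\Gamma]\to G[\Lambda]\rtimes Q$. We then exhibit a subgroup of
$G[\Lambda]$ of the form $G[\Upsilon]$, and show that $\varphi$ identifies
$\hG$ with a full subgraph of $\Upsilon$.

\subsection{The finite quotient}

\begin{proposition}\label{N}
There is a normal subgroup $N$ of finite index in $W$ such that, for all
$n\in N$ and $\beta,\gamma\in\Phi$:

(i) $n\beta\ne-\beta$;

(ii) if $(\beta,\gamma)$ is crossing or tight, then $n\gamma\ne\pm\beta$;

(iii) if $(\beta,\gamma)$ is tight, then $(\beta,n\gamma)$ is not crossing;

(iv) if $(\beta,\gamma)$ is crossing and $(\beta,n\gamma)$ is simple of label
$m$, then $(\beta,\gamma)$ is simple of label $m$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring generated by the numbers $2\cos(\pi/m_{st})$.
These are algebraic integers, so $\mathcal O$ is a free abelian group of finite
rank. The module $M=\bigoplus_s\mathcal O\alpha_s$ is $W$-stable and contains
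$\Phi$, and the form takes values in $\mathcal O$ on it.

Consider the vectors $2\beta$ for $\beta\in\Phi$, and the vectors
$\beta\pm\gamma$ for crossing or tight pairs $(\beta,\gamma)$. They are
nonzero, and by Theorem \ref{walls} they form finitely many $W$-orbits. By the
same theorem, the set $E$ of values $\langle\beta,\gamma\rangle$ on crossing or
tight pairs is finite. So we can choose an integer $q>0$ such that none of
these vectors lies in $qM$, and distinct elements of $E$ are distinct modulo
$q\mathcal O$. Let $N_0$ be the kernel of the action of $W$ on $M/qM$.

For $n\in N_0$ and any root $\gamma$ we have $n\gamma\equiv\gamma$ modulo $qM$.
This gives (i) and (ii). Suppose now that $(\beta,\gamma)$ is crossing or
tight, and that $(\beta,n\gamma)$ is crossing. The two inner products lie in
$E$ and are congruent, so
\begin{equation}\label{inner}
\langle\beta,\gamma\rangle=\langle\beta,n\gamma\rangle .
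\end{equation}
A tight pair is not crossing, by Theorem \ref{walls}(ii), so (iii) follows.

Inner products do not suffice for (iv). For example, two orthogonal roots of a
subsystem $\Phi_{st}$ with $m_{st}=4$ do not form a simple pair. We therefore
shrink $N_0$. For an edge $e=\{s,t\}$ and a divisor $d\ge2$ of $m_{st}$, let
$W_{e,d}$ be the quotient of $W$ by the relation $(st)^d=1$. It is the Coxeter
group of the graph obtained from $\Gamma$ by giving $e$ the label $d$. It is
residually finite, being finitely generated and linear. So it has a finite
quotient $Q_{e,d}$ in which the elements of $S$ remain pairwise distinct. Let
$N$ be the intersection of $N_0$ with the kernels of the finitely many maps
$W\to Q_{e,d}$.

Let $\beta,\gamma$ and $n\in N$ be as in (iv). Since $N$ is normal, Theorem
\ref{walls}(i) allows us to assume that $\beta,\gamma\in\Phi_{st}$ for an edge
$e=\{s,t\}$. By \eqref{inner}, the angle between $\beta$ and $\gamma$ is
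$\pi-\pi/m$. It is also a multiple of $\pi/m_{st}$. Hence $m_{st}=dm$ for some
integer $d\ge1$, and
$$
r_\beta r_\gamma=(st)^{\pm d}.
$$

Suppose that $d\ge2$. Then $r_\beta r_\gamma$ is trivial in $Q_{e,d}$, and
therefore so is $r_\beta r_{n\gamma}=r_\beta\, n r_\gamma n^{-1}$. But
$(\beta,n\gamma)$ is simple, so $r_\beta r_{n\gamma}$ is conjugate to a product
of two distinct elements of $S$. This contradicts the choice of $Q_{e,d}$.

Thus $d=1$. Two roots of $\Phi_{st}$ at the angle $\pi-\pi/m_{st}$ form a base
of $\Phi_{st}$, and the group $\langle s,t\rangle$ is transitive on bases. So
$(\beta,\gamma)$ is simple of label $m$.
\end{proof}

Fix such an $N$. Put $Q=W/N$, and write $\bar w$ for the image of $w$ in $Q$.

\subsection{The graph $\Lambda$ and the homomorphism $\varphi$}

Let $B=N\backslash\Phi$. This set is finite, since $\Phi$ consists of finitely
many $W$-orbits. Write $[\beta]\in B$ for the class of $\beta$, and put
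$-[\beta]=[-\beta]$. We say that classes $b,c$ \emph{cross} if there is a
crossing pair $(\beta,\gamma)$ with $\beta\in b$ and $\gamma\in c$. We define in
the same way what it means for $b,c$ to be \emph{simple of label $m$}. In both
definitions the representative $\beta\in b$ may be prescribed, by translating
the pair by an element of $N$.

Clearly $b$ crosses $c$ if and only if $b$ crosses $-c$. Proposition \ref{N}
has the following consequences.
\begin{enumerate}
\item[(a)] We have $-b\ne b$, and $b$ crosses neither $b$ nor $-b$.
\item[(b)] If $(\beta,\gamma)$ is tight, then $[\gamma]\ne\pm[\beta]$, and
$[\beta],[\gamma]$ do not cross.
\item[(c)] If $(\beta,\gamma)$ is crossing and $[\beta],[\gamma]$ are simple of
label $m$, then $(\beta,\gamma)$ is simple of label $m$. In particular, a
simple pair of classes has only one label.
\end{enumerate}

The graph $\Lambda$ has two vertices $x_b,y_b$ for each $b\in B$, and the
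following edges:
\begin{itemize}
\item $\{x_b,x_c\}$ and $\{x_b,y_c\}$, with label $2$, whenever $b,c$ cross;
\item $\{y_b,y_c\}$, with label $m$, whenever $b,c$ are simple of label $m$.
\end{itemize}
By (a) and (c) it is a Coxeter graph, and it satisfies Theorem \ref{main}(i).
The action of $Q$ on $B$ induces an action on $\Lambda$.

In $G[\Lambda]$, put
$$
\xi_b=x_b\,x_{-b}^{-1}.
$$
Then $\xi_{-b}=\xi_b^{-1}$. If $b,c$ cross, then $\xi_b$ commutes with $\xi_c$
and with $y_c$.

\begin{lemma}\label{hom}
There is a homomorphism $\varphi:\VG[\Gamma]\to G[\Lambda]\rtimes Q$ with
\begin{equation}\label{phi}
\varphi(\sigma_s)=y_{[\alpha_s]},\qquad
\varphi(\tau_s)=\xi_{[\alpha_s]}\,\bar s .
\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{v1} is respected by the definition of $\Lambda$. In the flat
case, so is the relation $\sigma_s^2=1$.

Let $s_1,\dots,s_L\in S$, and let $\beta_1,\dots,\beta_L$ be the roots of the
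corresponding gallery starting at $1$. Moving the elements of $Q$ to the right,
we get
\begin{equation}\label{word}
\varphi(\tau_{s_1})\cdots\varphi(\tau_{s_L})
=\xi_{[\beta_1]}\cdots\xi_{[\beta_L]}\ \overline{s_1\cdots s_L}.
\end{equation}
In particular, $\varphi(\tau_s)^2=\xi_{[\alpha_s]}\xi_{[-\alpha_s]}=1$.

Let $\{s,t\}$ be an edge of label $m$. The two alternating words of length $m$
give galleries with the same end point. The roots of each gallery are the
elements of $\Phi_{st}\cap\Phi^+$, each taken once. Any two distinct roots in
this set cross, so the factors $\xi$ in \eqref{word} commute. This proves
\eqref{v2}.

Finally, let $w=\Pi(s,t;m-1)$, so that $w\alpha_s=\alpha_r$. The word $ws$ is
alternating of length $m$, and the last root of its gallery is $\alpha_r$. So
the roots of the gallery of $w$ are the elements of $\Phi_{st}\cap\Phi^+$ other
than $\alpha_r$. All of them cross $\alpha_r$. Hence conjugation by $\bar w$
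takes $y_{[\alpha_s]}$ to $y_{[\alpha_r]}$, and the factors $\xi$ in
\eqref{word} commute with $y_{[\alpha_r]}$. This proves \eqref{v3}.
\end{proof}

Let $X\subset G[\Lambda]$ be the subgroup generated by all the $x_b$. By
Theorem \ref{lek}, it is the group of the full subgraph that they span. For
$b\in B$, let $X_b\subset X$ be generated by those $x_c$ for which $c$ crosses
$b$.

We regard $W$ as a subgroup of $\VG[\Gamma]$ by Theorem \ref{bpt}. For $w\in W$,
write $\varphi(w)=\kappa(w)\bar w$ with $\kappa(w)\in X$. By \eqref{word}, for
any gallery from $u$ to $u'$ with roots $\beta_1,\dots,\beta_L$ we have
\begin{equation}\label{cocycle}
\kappa(u)^{-1}\kappa(u')=\xi_{[\beta_1]}\cdots\xi_{[\beta_L]} .
\end{equation}
Moreover, if $\beta=u\alpha_s$, then $\delta_\beta=u\sigma_su^{-1}$, and so
\begin{equation}\label{delta}
\varphi(\delta_\beta)=\kappa(u)\,y_{[\beta]}\,\kappa(u)^{-1}.
\end{equation}

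\subsection{Galleries as reduced words}

Let $C$ be the right-angled Coxeter group with one generator $z_b=z_{-b}$ for
each pair $\{b,-b\}$, in which $z_b$ and $z_c$ are made to commute when $b,c$
cross. By (a), we can choose a subset $B^+\subset B$ containing exactly one of
$b,-b$ for every $b$. Send $x_b$ to $z_b$ if $b\in B^+$, and to $1$ otherwise.
This defines a homomorphism
$$
p:X\to C,\qquad p(\xi_b)=z_b .
$$

We use Tits' solution of the word problem in $C$; see \cite{Da}. It says the
following.
\begin{itemize}
\item A word is not reduced if and only if it contains two occurrences of some
letter such that every letter between them commutes with it. Deleting these two
occurrences does not change the element.
\item Two reduced words for the same element differ by a sequence of swaps of
adjacent, distinct, commuting letters.
\end{itemize}
Property (b) can now be restated as
\begin{equation}\label{tight}
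(\beta,\gamma)\text{ tight}\quad\Longrightarrow\quad
z_{[\beta]}\text{ and }z_{[\gamma]}\text{ are distinct and do not commute.}
\end{equation}

\begin{lemma}\label{reduced}
If $\beta_1,\dots,\beta_L$ are the roots of a minimal gallery, the word
$z_{[\beta_1]}\cdots z_{[\beta_L]}$ is reduced.
\end{lemma}

\begin{proof}
Let $w_0,\dots,w_L$ be the gallery, and suppose that
$z_{[\beta_i]}=z_{[\beta_j]}$ with $i<j$. We have $\beta_j\ne\pm\beta_i$, and by
(a) the pair $(\beta_i,\beta_j)$ is not crossing. By Theorem \ref{walls}(ii),
one of the four sets $h_{\pm\beta_i}\cap h_{\pm\beta_j}$ is empty. Now $w_0$
lies in both of $h_{\beta_i},h_{\beta_j}$, the element $w_L$ lies in neither,
and $w_i$ lies only in the second. Therefore
$h_{\beta_i}\subsetneq h_{\beta_j}$.

Choose a root $\rho$ such that $(\beta_i,\rho)$ is tight and
$h_\rho\subset h_{\beta_j}$. By \eqref{tight}, $\rho\ne\beta_j$. Since
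$w_{i-1}\in h_\rho$ and $w_j\notin h_\rho$, we have $\rho=\beta_k$ for some $k$
with $i<k<j$. By \eqref{tight} again, the letter in position $k$ does not
commute with $z_{[\beta_i]}$. So the word is reduced.
\end{proof}

The next lemma shows that the cosets of the subgroups $X_b$ restore the
information which is lost on passing from $\Phi$ to $B$.

\begin{lemma}\label{key}
Let $\beta=u\alpha_s$ and $\gamma=u'\alpha_t$ be distinct roots, with classes
$b$ and $c$. Assume that $b$ and $c$ are equal or cross, and that
$$
\kappa(u)X_b\cap\kappa(u')X_c\ne\emptyset .
$$
Then $(\beta,\gamma)$ is crossing.
\end{lemma}

\begin{proof}
By (a), $\gamma\ne-\beta$. Suppose that the pair is not crossing. By Theorem
\ref{walls}(ii), there is a chain
$$
h_{\rho_0}\subsetneq h_{\rho_1}\subsetneq\dots\subsetneq h_{\rho_l},
\qquad \rho_0=\pm\beta,\quad \rho_l=\pm\gamma,
$$
in which all the pairs $(\rho_{i-1},\rho_i)$ are tight. The letters $z_b,z_c$
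are equal or commute, so \eqref{tight} forces $l\ge2$.

Let $0<i<l$. Then $\rho_i$ is different from $\pm\beta$ and $\pm\gamma$. One of
$u,us$ lies in $h_{\rho_0}$, hence in $h_{\rho_i}$, and therefore both lie in
$h_{\rho_i}$. One of $u',u't$ lies outside $h_{\rho_l}$, and therefore both lie
outside $h_{\rho_i}$. Consequently a minimal gallery from $u$ to $u'$ has
$\rho_1,\dots,\rho_{l-1}$ among its roots. They appear in this order, since
their half-spaces are nested.

Let $\omega$ be the word in the letters $z$ given by this gallery. It is
reduced by Lemma \ref{reduced}, and by \eqref{cocycle} it represents
$p(\kappa(u)^{-1}\kappa(u'))$. Let $o_i$ be the occurrence of a letter in
$\omega$ that corresponds to $\rho_i$. By \eqref{tight}, no swap of commuting
letters exchanges $o_i$ and $o_{i+1}$. So $o_1,\dots,o_{l-1}$ stay in this order
under any sequence of such swaps.

By hypothesis, $\kappa(u)^{-1}\kappa(u')\in X_bX_c$. Hence $\omega$ is equal in
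$C$ to a word $\omega'\omega''$, where $\omega'$ uses only letters $z_a$ with
$a$ crossing $b$, and $\omega''$ uses only letters $z_a$ with $a$ crossing $c$.
Deleting letters preserves this form, so we may take $\omega'\omega''$ to be
reduced. It is then obtained from $\omega$ by swaps.

Since $(\rho_0,\rho_1)$ is tight, $[\rho_1]$ does not cross $b$. So $o_1$ ends
up in $\omega''$. The occurrence $o_{l-1}$ equals $o_1$ or comes after it, so
it also ends up in $\omega''$. This means that $[\rho_{l-1}]$ crosses $c$,
which contradicts the tightness of $(\rho_{l-1},\rho_l)$.
\end{proof}

\subsection{The graph $\Upsilon$}

Let $\Upsilon$ be the following Coxeter graph, which is infinite in general.
Its vertices are the pairs $(b,gX_b)$ with $b\in B$ and $g\in X$. Two vertices
$(b,gX_b)$ and $(c,g'X_c)$ are joined by an edge of label $m$ if $b,c$ are
simple of label $m$ and $gX_b\cap g'X_c\ne\emptyset$. The group $X$ acts on
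$\Upsilon$ by left multiplication.

The decomposition below is of a familiar kind; compare \cite{BD} for Coxeter
groups.

\begin{lemma}\label{semi}
There is an isomorphism $G[\Upsilon]\rtimes X\to G[\Lambda]$ which is the
identity on $X$ and sends the generator $(b,gX_b)$ to $gy_bg^{-1}$.
\end{lemma}

\begin{proof}
Since $X_b$ commutes with $y_b$, the element $gy_bg^{-1}$ depends only on the
coset $gX_b$. Two adjacent vertices can be written as $(b,gX_b)$ and
$(c,gX_c)$ with the same $g$. The relation between them is then sent to a
conjugate of the relation between $y_b$ and $y_c$. In the Coxeter case, the
relations saying that the generators are involutions are also respected. So we
get an $X$-equivariant homomorphism $G[\Upsilon]\to G[\Lambda]$, and it extends
to the semidirect product.

In the other direction, send $x_b$ to $x_b$ and $y_b$ to $(b,X_b)$. The
relations among the $x_b$ hold in $X$. If $c$ crosses $b$, then $x_c$ fixes the
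vertex $(b,X_b)$, so the images of $x_c$ and $y_b$ commute. If $b,c$ are simple
of label $m$, then $(b,X_b)$ and $(c,X_c)$ are joined by an edge of label $m$.
Thus all the relations of $G[\Lambda]$ are respected. The two homomorphisms are
inverse to each other on generators.
\end{proof}

We use this lemma to regard $G[\Upsilon]$ as a subgroup of $G[\Lambda]$. For
$\beta=u\alpha_s$, formula \eqref{delta} says that $\varphi(\delta_\beta)$ is
the generator attached to the vertex
$$
\iota(\beta)=\bigl([\beta],\,\kappa(u)X_{[\beta]}\bigr).
$$
Distinct vertices give distinct generators, so $\iota(\beta)$ does not depend
on the choice of $u$ and $s$.

\begin{proposition}\label{full}
The map $\iota$ is a label preserving isomorphism from $\hG$ onto a full
subgraph of $\Upsilon$.
\end{proposition}

\begin{proof}
Let $(\beta,\gamma)=(u\alpha_s,u\alpha_t)$ be simple of label $m$. Then
$[\beta],[\gamma]$ are simple of label $m$, and the cosets in $\iota(\beta)$ and
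$\iota(\gamma)$ both contain $\kappa(u)$. So these vertices are joined by an
edge of label $m$.

Conversely, let $\beta\ne\gamma$, and suppose that $\iota(\beta)$ and
$\iota(\gamma)$ are equal or adjacent. In either case the hypotheses of Lemma
\ref{key} hold, so $(\beta,\gamma)$ is crossing. By (a), $[\beta]\ne[\gamma]$,
so the two vertices are not equal. Thus $\iota$ is injective. If the vertices
are joined by an edge of label $m$, then $[\beta],[\gamma]$ are simple of label
$m$. By (c), so is $(\beta,\gamma)$.
\end{proof}

\subsection{Injectivity of $\varphi$}

By Proposition \ref{full} and Theorem \ref{lek}, the homomorphism $\varphi$
maps $G[\hG]$ injectively into $G[\Upsilon]$.

Take an element of $\ker\varphi$, and use Theorem \ref{bpt} to write it as $kw$
with $k\in G[\hG]$ and $w\in W$. Then
$$
\varphi(k)\,\kappa(w)\,\bar w=1,\qquad
\varphi(k)\in G[\Upsilon],\quad \kappa(w)\in X,\quad \bar w\in Q .
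$$
By Lemma \ref{semi}, all three factors are trivial. Hence $k=1$ and
$\varphi(w)=1$. The second equality gives
$\varphi(\delta_{w\beta})=\varphi(\delta_\beta)$ for every root $\beta$. Since
$\iota$ is injective, $w$ fixes every root, so $w=1$.

Taking $G=A$ gives part (ii) of Theorem \ref{main}, and taking $G=W$ gives part
(iii). \qed

\begin{remark}
The proof works for any $N$ that satisfies the conclusions of Proposition
\ref{N}. For example, let $W$ be of affine type $\widetilde A_{n-1}$ with
$n\ge3$. The roots are the affine functions $\alpha+k$, where $\alpha$ is a root
of type $A_{n-1}$ and $k\in\ZZ$. Whether a pair is crossing or simple depends
only on the linear parts. The two roots of a tight pair have the same linear
part and consecutive values of $k$. So we may take $N$ to be the group of
translations by twice the coroot lattice. Then $\Lambda$ has $4n(n-1)$
vertices, and $Q=(\ZZ/2)^{n-1}\rtimes\mathfrak S_n$.
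\end{remark}

\section{Linearity, residual finiteness and the word problem}\label{appl}

\subsection{Virtual Coxeter groups}

\begin{corollary}\label{linear}
For every finite Coxeter graph $\Gamma$, the group $\VW[\Gamma]$ embeds in
$\mathrm{GL}_d(\ZZ)$ for some $d$. In particular, it is residually finite and
Hopfian. It also has a subgroup of finite index which embeds in a finitely
generated right-angled Artin group.
\end{corollary}

\begin{proof}
As in the proof of Proposition \ref{N}, the reflection representation gives a
faithful action of $W[\Lambda]$ on a free abelian group of finite rank.
Inducing it to $W[\Lambda]\rtimes Q$ gives a faithful integral representation
of finite rank. The first claim now follows from Theorem \ref{main}(iii).
Reduction modulo integers shows that $\VW[\Gamma]$ is residually finite, and a
finitely generated residually finite group is Hopfian. For the last claim,
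recall that by \cite{HW} a finitely generated Coxeter group has a subgroup of
finite index which embeds in a finitely generated right-angled Artin group.
\end{proof}

\subsection{Virtual Artin groups}

\begin{corollary}\label{transfer}
Let $\mathcal P$ be a property of finitely generated groups which passes to
finitely generated subgroups and to overgroups of finite index. The following
are equivalent.

(i) Every finitely generated Artin group has $\mathcal P$.

(ii) Every virtual Artin group has $\mathcal P$.

The equivalence remains true if both statements are restricted to graphs whose
labels lie in a given set containing $2$.
\end{corollary}

\begin{proof}
Theorem \ref{main}(i),(ii) shows that (i) implies (ii). The converse holds
because $A[\Gamma]\subset\VA[\Gamma]$.
\end{proof}

This applies to linearity over a given field, residual finiteness, solvability
of the word problem, the Tits alternative, finiteness of the asymptotic
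dimension, and the Haagerup property.

The control on labels also lets us apply results that are known for particular
classes of Artin groups.

\begin{corollary}
If $\Gamma$ has no label $3$, the word problem in $\VA[\Gamma]$ is solvable in
quadratic time.
\end{corollary}

\begin{proof}
The graph $\Lambda$ has no label $3$, so it has no subdiagram of type $A_3$ or
$B_3$. By \cite{BCHMR}, the word problem in an Artin group without such
subdiagrams is solvable in quadratic time. Given a word of length $L$ in the
generators of $\VA[\Gamma]$, substitute \eqref{phi} and move the elements of $Q$
to the right. In linear time this produces a word of length at most $2L$ in the
generators of $A[\Lambda]$, followed by an element of $Q$. Since $\varphi$ is
injective, the original word is trivial exactly when both of these are.
\end{proof}

Corollary \ref{transfer} does not cover the conjugacy problem, whose
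solvability need not pass to subgroups. This suggests asking how the image of
$\varphi$ sits in its target.

\begin{question}
Can $N$ be chosen so that two elements of $\VA[\Gamma]$ are conjugate whenever
their images are conjugate in $A[\Lambda]\rtimes Q$?
\end{question}

\end{document}
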